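\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfb}{\mathsf b}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\LCS}{LCS}

\title{Frogs, mirrors and common subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the longest common subsequence between a uniformly random $n$-letter word and a periodic word of proportional length with base-word $12\cdots kk\cdots21$.
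Briggs, Parker, Schwieder and Wells showed that its expected length is $\gamma n-\tau\sqrt n+O(1)$, with an explicit $\gamma$ and an unspecified $\tau$.
We find explicit formulas for $\tau$ and for the constant term. The remaining error is exponentially small when $\tau=0$ and is $O(n^{-1/2})$ otherwise.
We also compute the parameters of the limit law and the growth rate of every exponential moment.
The key is that the underlying frog dynamics can be solved by a Bethe ansatz, in spite of its correlated clocks.
Letting $k\to\infty$ gives closed formulas for the longest subsequence of a random permutation made of linearly many unimodal pieces.
\end{abstract}

\section{Introduction}

For two words over a finite alphabet $\Sigma$, let $\LCS(\cdot,\cdot)$ be the largest length of a word that can be obtained from each of them by deleting letters.
Chv\'atal and Sankoff~\cite{CS} proved that its expectation grows linearly for two independent uniformly random words of length $n$.
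The growth rate, the lower-order terms and the variance are all notoriously hard to determine.

These questions become more tractable when one word is periodic.
Write $W^{(N)}$ for the first $N$ letters of $WWW\cdots$, and let $R$ be uniform on $\Sigma^n$.
Matzinger, Lember and Durringer~\cite{MLD} proved that $\LCS(R,W^{(n)})$ has linear variance over the binary alphabet.
Bukh and Cox~\cite{BC} introduced a particle system, the frog dynamics, and used it to show that $\E\LCS(R,W^{(\rho n)})=\gamma n-\tau\sqrt n+O(1)$ for every fixed $W$.
They also showed that the limit law is a Gaussian or a minimum of two Gaussians.
Their constants are given by an algorithm rather than a formula, except that they found $\gamma$ explicitly for $W=12\cdots k$.
Briggs, Parker, Schwieder and Wells~\cite{BPSW} then found $\gamma$ for a second family, which is the subject of this paper.

Throughout, fix $k\ge2$, an alphabet $\Sigma\supseteq[k]$ and a real $\rho\ge0$. Let $N=\rho n+O(1)$ be a non-negative integer, and set
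\[
W=12\cdots kk\cdots21,\qquad \ell=2k,\qquad q=|\Sigma|,\qquad L=\LCS(R,W^{(N)}).
\]
Define
\[
f(a,j)=\sum_{i\ge0}\binom{a-2i}{j-2i},\qquad Z_j=f(\ell,j),\qquad J_j=\frac{Z_{j-1}}{Z_j},\qquad s_m=\frac\ell q(J_m-J_{m-1})\quad(m\in[\ell]),
\]
and put $s_0=-\infty$ and $s_{\ell+1}=\infty$.

\begin{theorem}[Briggs--Parker--Schwieder--Wells~\cite{BPSW}]\label{old}
If $s_m\le\rho<s_{m+1}$, then
\[
\E L=\Bigl(\Bigl(1-\frac m\ell\Bigr)\rho+\frac{J_m}q\Bigr)n-\tau\sqrt n+O(1)
\]
for some $\tau\ge0$, which is positive exactly when $\rho=s_m$.
\end{theorem}

To our knowledge, this is the strongest result available for these words.
Our main result determines the two terms that it leaves open, together with the fluctuations. Define
\begin{align*}
A_{i,j}&=\sum_{r\ge0}(r+1)\binom{2\ell-2r}{i+j-2r}-2\sum_{r\ge1}f(\ell-r,i-r)\,f(\ell-r-1,j-r),\\
C_{i,j}&=\frac{A_{i-1,j}-J_iA_{i,j}+A_{j-1,i}-J_jA_{j,i}}{2qZ_iZ_j}-\frac{J_iJ_j}{q^2},\\
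\mu_m&=\frac{J_m}q\,n+\frac1{Z_m}\sum_{y=0}^{N-1}\ \sum_{i=0}^{y\bmod k}\binom{\ell-1-2i}{m-2i}+\frac12\Bigl(1-\frac{A_{m,m}}{Z_m^2}\Bigr).
\end{align*}
The middle term of $\mu_m$ is simply $(1-m/\ell)N$ when $k\mid N$.

\begin{theorem}\label{main}
There is an $\varepsilon>0$, independent of $n$, for which the following hold.
\begin{enumerate}
\item If $s_m<\rho<s_{m+1}$, then
\[
\E L=\mu_m+O(e^{-\varepsilon n}),\qquad \Var L=C_{m,m}\,n+O(1),
\]
and $(L-\mu_m)/\sqrt n$ converges in law to a centered Gaussian of variance $C_{m,m}$.
\item If $\rho=s_m$, then
\[
\E L=\frac{\mu_{m-1}+\mu_m}2-\tau\sqrt n+O(n^{-1/2}),\qquad
\tau=\sqrt{\frac{C_{m-1,m-1}-2C_{m-1,m}+C_{m,m}}{2\pi}},
\]
and $(L-\mu_m)/\sqrt n$ converges in law to the smaller coordinate of a centered Gaussian vector with covariance matrix $(C_{i,j})_{i,j\in\{m-1,m\}}$.
\end{enumerate}
\end{theorem}

For example, take $W=1221$ and $\Sigma=[2]$. If $N=n$ is even, then
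\[
\E L=\tfrac{11}{14}n-\tfrac{20}{49}+O(e^{-\varepsilon n}),\qquad \Var L=\tfrac{18}{343}n+O(1).
\]
At $\rho=s_2=9/14$ we get $\tau=\sqrt{487/(43904\pi)}$.

The same method reaches the large deviations of $L$ in both directions.
For $m\in[\ell]$ and parameters $t',t$, consider the \emph{Bethe equations}
\begin{equation}\label{bethe}
\begin{gathered}
(1+\beta u_j)(1+u_j)^\ell\prod_{i\ne j}\frac{-u_i(1+u_i+u_j)}{u_j(1+u_i)(1+u_j)}=e^{t'+t}\quad(j\in[m]),\\
\prod_{j=1}^m(1+\beta u_j)=e^{t'},
\end{gathered}
\end{equation}
in the unknowns $\beta\in\mathbb C$ and distinct $u_1,\dots,u_m\in\mathbb C\setminus\{0,-1\}$.

\begin{theorem}\label{mgf}
There is a positive real-analytic function $\lambda_m$ on $\R^2$ such that, for almost every $(t',t)$, the number $\lambda_m(t',t)$ is the maximum of $\bigl|1+\frac1q\sum_ju_j\bigr|$ over the solutions of \eqref{bethe}.
For every $t\ge0$,
\[
\lim_{n\to\infty}\frac1n\log\E e^{tL}=\min_{m\in[\ell],\ 0\le\alpha\le1}\Bigl\{t\rho\Bigl(1-\frac{m-\alpha}\ell\Bigr)+\log\lambda_m\bigl(\alpha t,(1-\alpha)t\bigr)\Bigr\}.
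\]
For $t\le0$ the same holds with a maximum in place of the minimum.
\end{theorem}

The formulas simplify as $k\to\infty$.
Call a sequence \emph{unimodal} if it increases and then decreases, where either part may be empty.
For a uniformly random permutation of $[n]$, let $L_r$ be the largest length of a subsequence that is a concatenation of $r$ unimodal sequences.

\begin{corollary}\label{perm}
Fix an integer $h\ge1$ and a real $\alpha$ with $\frac2{(h+2)(h+3)}<\alpha<\frac2{(h+1)(h+2)}$. Put $r=\lfloor\alpha n\rfloor$ and $\omega=4^{h+1}/\binom{2h+2}{h+1}$. Then
\[
\E L_r=hr+\frac{2n}{h+2}+1-\frac\omega2+O(e^{-\varepsilon n}),\qquad
\Var L_r=\Bigl(\frac{2(\omega+1)}{(h+2)(2h+3)}-\frac4{(h+2)^2}\Bigr)n+O(1).
\]
\end{corollary}

The case $h=1$ amounts to counting turning points, and it agrees with the constants $2/3$ and $8/45$ for the longest alternating subsequence~\cite{Stanley}.

Our approach has well-known precedents for independent clocks.
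Derrida and Lebowitz~\cite{DL} found the cumulants of the current of the TASEP on a ring by a Bethe ansatz, and we borrow their contour-integral expansion.
A single second-class particle was treated by Derrida and Evans~\cite{DE} and by Prolhac~\cite{Prolhac}.
Scalar factors for particles passing in opposite directions appear in~\cite{CGHS}, and sums of the entries of TASEP Bethe vectors appear in~\cite{Bog}.
The new ingredients here are an ansatz that accounts for simultaneous pokes (Section~\ref{sec:mirror}) and its exact summation over the hatted frogs of~\cite{BPSW} (Section~\ref{sec:constant}).
The ansatz needs equal letters to sit in mirror-image positions and the letters to be equally likely. We obtain no formula for further base-words or for biased letters.

Section~\ref{sec:prelim} recalls the frog dynamics and reduces Theorems~\ref{main} and~\ref{mgf} to two computations.
Section~\ref{sec:mirror} constructs the eigenfunctions, and Sections~\ref{sec:eigen} and~\ref{sec:constant} use them to carry out those computations.
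Section~\ref{sec:perm} proves Corollary~\ref{perm}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$.
The binomial coefficient $\binom aj$ is $0$ for $j<0$ and is the usual polynomial in $a$ otherwise; in particular $\binom{-1}0=1$.
The coefficient of $u^j$ in a Laurent series $g$ is $[u^j]g$.
With $\xi=u/(1+u)$, we have
\begin{equation}\label{gf}
\sum_jf(a,j)u^j=\frac{(1+u)^a}{1-\xi^2}=\frac{(1+u)^{a+2}}{1+2u}.
\end{equation}
Congruences are modulo $\ell$, and $\ee_i$ is the $i$th unit vector. The constant $\varepsilon>0$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

The residues modulo $\ell$ are called \emph{pads}. Pad $x$ is labeled by $W_x$, where $W=W_0\cdots W_{\ell-1}$.
Two different pads $x,x'$ have the same label exactly when $x+x'\equiv-1$, and then we call them \emph{opposite}.

There are $\ell$ frogs, and frog $i$ is \emph{nastier} than frog $j$ if $i<j$.
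Frog $i$ has a position $y_i\in\Z$, initially $i-1$, and sits on the pad $y_i\bmod\ell$. The list of these pads is the \emph{arrangement}.
When a letter $a$ is \emph{poked}, the frogs are updated in the order $1,2,\dots,\ell$: frog $i$ moves to the least integer that is at least $y_i+\mathbf 1_{W_{y_i}=a}$ and is not congruent to the new position of a nastier frog.
Poking the letters of $R$ in order gives the frog dynamics of~\cite{BC}.
Frogs $1,\dots,m$ are unaffected by the others, and the set $S_m$ of their pads is itself a Markov chain.

\begin{theorem}[Bukh--Cox~{\cite[Section 2]{BC}}]\label{bc}
After any word $R$ has been poked, $y_1<\dots<y_\ell$ and
\[
\LCS(R,W^{(N)})=N-\sum_{i:\,y_i\le N}\Bigl\lceil\frac{N-y_i}\ell\Bigr\rceil.
\]
\end{theorem}

For $0\le c<k$, \emph{column} $c$ consists of the \emph{top} pad $c$ and the \emph{bottom} pad $\ell-1-c$.
A \emph{hatted arrangement} is a set of occupied pads together with a hat on exactly one occupied pad of each non-empty column, such that the bottom of a column $c$ and the top of column $c+1$ never both carry hats.
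Adding $k$ to every pad preserves this family.

\begin{theorem}[Briggs--Parker--Schwieder--Wells~{\cite[Sections 3 and 4]{BPSW}}]\label{hats}
For all $k\ge0$ and $0\le m\le2k$, there are $f(2k,m)$ hatted arrangements of $m$ frogs in $k$ columns.
For $k\ge2$, the stationary law of $S_m$ is that of the occupied set of a uniformly random one, and $\E y_m/n\to s_m$ for each $m\in[\ell]$.
\end{theorem}

Put $Y_i=\lceil(N-y_i)/\ell\rceil$, and for $0\le m\le\ell$ define
\begin{equation}\label{H}
X_m=\sum_{i\le m}\lfloor y_i/\ell\rfloor,\qquad
H_m=N-\sum_{i\le m}Y_i=X_m+\bigl|\{0\le y<N:\ y\bmod\ell\notin S_m\}\bigr|.
\end{equation}
By Theorem~\ref{bc}, the sequence $H_0,\dots,H_\ell$ is convex and $L=\min_mH_m$.

\subsection{Two qualitative facts}
We include proofs of the next two lemmas for completeness; compare the general theory in~\cite{BC}.

\begin{lemma}\label{sync}
A sufficiently long word $WW\cdots W$ sends every arrangement to the initial one.
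\end{lemma}
\begin{proof}
At time $t$ we poke $W_t$.
Suppose that frogs $1,\dots,i-1$ sit on pads $t,\dots,t+i-2$ in this order. This property then persists forever.
Let frog $i$ sit on pad $t+i-1+d$, where $0<d\le\ell-i$.
In the next step it advances one pad if its letter is poked, and otherwise stays, in which case $d$ drops by one.
It cannot be poked $\ell$ times in a row, since no non-trivial cyclic shift fixes $W$.
So $d$ reaches $0$, and we conclude by induction on $i$.
\end{proof}

\begin{lemma}\label{distinct}
We have $s_1<\dots<s_\ell$.
\end{lemma}
\begin{proof}
Every pad that frog $m$ passes or lands on ends up occupied by one of the frogs $1,\dots,m$. Hence $\lfloor(y_{m+1}-y_m)/\ell\rfloor$ never decreases.
Each fixed word occurs in $R$ with positive frequency. So, by Lemma~\ref{sync}, $s_m<s_{m+1}$ if and only if some word produces $y_{m+1}-y_m>\ell$.

Poking a prefix of $W$ rotates the initial arrangement. For any $c<k$ we can thus bring frogs $1,\dots,2c$ to pads $-c,\dots,c-1$, which carry the letters at most $c$.
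If only larger letters are poked afterwards, these frogs stay put, while the others perform the frog dynamics of $(c+1)\cdots kk\cdots(c+1)$ from its initial arrangement.
This settles $m=2c$. It also reduces odd $m$ to the case $m=1$, $k\ge2$ or to the case $m=3$, $k=2$.
In the former, $J_2=\ell/(\binom\ell2+1)>2/\ell=2J_1$. In the latter, $(J_2,J_3,J_4)=(\frac47,\frac76,2)$.
\end{proof}

\subsection{Reduction to two computations}
Fix $m\in[\ell]$. Let $P(t',t)$ be the matrix, indexed by the arrangements reachable from the initial one, whose $(F,F')$ entry is
\[
\frac1q\sum_{a:\ \text{poking $a$ sends $F$ to $F'$}}e^{t'\Delta X_{m-1}+t\Delta X_m},
\]
where $\Delta$ denotes the increment caused by the poke.
For real $t',t$ this matrix is primitive by Lemma~\ref{sync}. We \emph{define} $\lambda_m(t',t)$ to be its Perron eigenvalue.
It is real-analytic on $\R^2$ and extends to a complex neighborhood of the origin, where it is the only eigenvalue near $1$. Uniformly in such a neighborhood,
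\begin{equation}\label{perturb}
P(t',t)^n=\lambda_m(t',t)^n\,\mathcal P(t',t)+O(e^{-\varepsilon n}),
\end{equation}
with an analytic projection $\mathcal P$.
We use the standard consequences of \eqref{perturb} for the vector $(X_{m-1},X_m)$. Up to $O(1)$, its mean and covariance matrix are $n$ times the gradient and Hessian of $\log\lambda_m$ at the origin. It obeys the central limit theorem, and deviations of order $n$ have exponentially small probability.

The following two theorems are proved in Sections~\ref{sec:eigen} and~\ref{sec:constant}.

\begin{theorem}\label{spectral}
At the origin, $\log\lambda_m$ has gradient $(J_{m-1},J_m)/q$ and Hessian $(C_{i,j})_{i,j\in\{m-1,m\}}$.
Moreover, $\lambda_m$ is described by \eqref{bethe} as claimed in Theorem~\ref{mgf}.
\end{theorem}

\begin{theorem}\label{mean}
For $0\le m\le\ell$, we have $\E H_m=\mu_m+O(e^{-\varepsilon n})$, uniformly in $N$.
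\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\E Y_i=(\rho-s_i)n/\ell+O(1)$. So if $s_i\ne\rho$, then $Y_i$ has the sign of $\rho-s_i$ outside an event of exponentially small probability.
All of our variables are $O(n)$, so such events are negligible.
If $s_m<\rho<s_{m+1}$, we may therefore replace $L$ by $H_m$, and the first part follows from Theorems~\ref{spectral} and~\ref{mean}.

Let $\rho=s_m$. By Lemma~\ref{distinct}, we may replace $L$ by
\[
\min(H_{m-1},H_m)=\tfrac12(H_{m-1}+H_m)-\tfrac12|Y_m|.
\]
As $\mu_{m-1}-\mu_m=O(1)$, this gives the limit law.
Put $v=(C_{m-1,m-1}-2C_{m-1,m}+C_{m,m})n$, so that $\E Y_m^2=v+O(1)$.
Since $\tau>0$ in Theorem~\ref{old}, we have $v>0$.
It remains to show that $\E|Y_m|=\sqrt{2v/\pi}+O(n^{-1/2})$.

Let $\varphi(\theta)=\E e^{\ii\theta Y_m}$. Since $Y_m$ is an integer, Fej\'er's identity gives
\begin{equation}\label{fejer}
\E|Y_m|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\operatorname{Re}\varphi(\theta)}{1-\cos\theta}\,d\theta.
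\end{equation}
By \eqref{H}, $Y_m$ equals $X_{m-1}-X_m+s_mn/\ell$ plus a uniformly bounded function of the arrangement.
So for a small fixed $\delta>0$ and $|\theta|\le\delta$, \eqref{perturb} yields
\[
\varphi(\theta)=\bigl(1+\ii a_n\theta+O(\theta^2)\bigr)\exp\bigl(-v\theta^2/2+\ii an\theta^3+O(n\theta^4)\bigr)+r_n(\theta),
\]
where $a$ and $a_n=O(1)$ are real.
The remainder $r_n$ is analytic and $O(e^{-\varepsilon n})$ on a fixed disc, vanishes at $0$, and is real on the imaginary axis. Thus $\operatorname{Re}r_n(\theta)=O(\theta^2e^{-\varepsilon n})$, and
\[
\operatorname{Re}\varphi(\theta)-e^{-v\theta^2/2}=O\bigl((\theta^2+n\theta^4+n^2\theta^6)e^{-v\theta^2/4}+\theta^2e^{-\varepsilon n}\bigr).
\]
After division by $1-\cos\theta$, this integrates to $O(n^{-1/2})$ over $|\theta|\le\delta$.

For the other $\theta$, write $P_\theta=P(\ii\theta,-\ii\theta)$, whose spectral radius is at most $1$.
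Near a point where it is less than $1$, $\varphi$ is exponentially small.
If it equals $1$ at $\theta_0$, Wielandt's theorem~\cite[Theorem 8.4.5]{HJ} gives $P_{\theta_0}=\chi DP_0D^{-1}$ with $|\chi|=1$ and $D$ diagonal and unitary.
Then all summands in any one entry of $P_{\theta_0}$ have the same phase, so $P_{\theta_0+\theta}=\chi DP_\theta D^{-1}$.
Hence $\varphi(\theta_0+\theta)=O(e^{-\varepsilon n\theta^2})$ for small $\theta$.
By compactness, $\int_{-\pi}^\pi|\varphi|=O(n^{-1/2})$.

We may therefore replace $\operatorname{Re}\varphi$ by $e^{-v\theta^2/2}$ in \eqref{fejer}. Integrating by parts,
\[
\E|Y_m|=\frac v{2\pi}\int_{-\pi}^\pi\theta\cot(\theta/2)\,e^{-v\theta^2/2}\,d\theta+O(n^{-1/2})=\sqrt{2v/\pi}+O(n^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mgf}]
The description of $\lambda_m$ is part of Theorem~\ref{spectral}.
For a probability vector $w=(w_0,\dots,w_\ell)$, let $\psi(w)=\lim\frac1n\log\E\exp(t\sum_jw_jH_j)$.
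By \eqref{H}, the expression in braces is $\psi(w)$ for $w_{m-1}=\alpha$ and $w_m=1-\alpha$.
For $t\le0$ the claim follows from $e^{tL}=\max_je^{tH_j}$.

Let $t>0$. Up to $O(1)$, the vector $(H_0,\dots,H_\ell)$ is an additive functional of a finite irreducible Markov chain.
After division by $n$ it therefore satisfies a large deviation principle with a convex good rate function $I$~\cite[Theorem 3.1.2]{DZ}.
Varadhan's lemma and the minimax theorem give
\[
\lim\frac1n\log\E e^{tL}=\max_x\min_w\bigl(t\,w\cdot x-I(x)\bigr)=\min_w\psi(w).
\]
Since $j\mapsto H_j$ is convex, $\sum_jw_jH_j$ does not increase when $w$ is replaced by the probability vector with the same mean that is supported on two consecutive indices.
So the minimum is attained at such a vector.
\end{proof}

\section{Frogs in a mirror}\label{sec:mirror}

In this section we turn each solution of \eqref{bethe} into an eigenvector of $P(t',t)$.
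The idea is to attach a variable $z_i=1+u_i$ to the $i$th frog around the ring and to multiply by $z_i$ whenever it steps.
For an eigenfunction, poking two opposite frogs together should multiply by $1+u_i+u_j$ rather than by $z_iz_j$.
We therefore insert the factor
\[
T_{ij}=\frac{1+u_i+u_j}{z_iz_j}=1-\xi_i\xi_j,\qquad\text{where }\xi_i=\frac{u_i}{z_i},
\]
each time one frog passes the mirror image of another.
This turns out to be compatible with pushing, because
\begin{equation}\label{key}
z_iT_{ij}=1+u_i/z_j.
\end{equation}

\subsection{Local identities}

\begin{defn}[Bracket]
For a rational function $g(u_1,\dots,u_m)$, let
\[
\langle g\rangle=\sum_\nu\nu\Bigl(g\prod_{i<j}\frac{u_i}{u_i-u_j}\Bigr)
=\frac{\sum_\nu\operatorname{sgn}(\nu)\,\nu\bigl(g\prod_iu_i^{m-i}\bigr)}{\prod_{i<j}(u_i-u_j)},
\]
where $\nu$ runs over the permutations of the variables.
\end{defn}

The bracket is symmetric and has the following properties.
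\begin{enumerate}
\item[(B1)] $\langle1\rangle=1$, and symmetric factors can be pulled out. If $g$ depends only on a block of consecutive variables and $h$ is symmetric in that block, then $\langle hg\rangle=\langle h\langle g\rangle\rangle$, where the inner bracket is taken over the block.
\item[(B2)] If $g$ is symmetric in $u_i,u_{i+1}$, then $\langle u_{i+1}g\rangle=0$. Consequently $\langle z_2\cdots z_j\,h\rangle=\langle h\rangle$ whenever $h$ is symmetric in $u_1,\dots,u_j$.
\item[(B3)] If $g$ is analytic at the origin, then so is $\langle g\rangle$, and they have the same value there.
\end{enumerate}
For (B1), use Vandermonde's determinant and sum first over the permutations of the block.
In (B2), the function being antisymmetrized is fixed by a transposition; the consequence follows by removing $z_2,z_3,\dots$ in this order.
For (B3), the bracket sends homogeneous polynomials to homogeneous polynomials of the same degree.

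\begin{defn}[Wave function]
For $x\in\Z^m$ and $p\in[m]$, let
\[
M_x=\prod_iz_i^{x_i}\prod_{i<j}T_{ij}^{\lfloor(x_i+x_j)/\ell\rfloor},\qquad
w_p=\prod_{i>p}(1+\beta u_i),\qquad \Psi(x,p)=\langle M_xw_p\rangle.
\]
\end{defn}

Here $x$ will list the pads of frogs $1,\dots,m$ in cyclic order, and $p$ will be the place of frog $m$ in the list.
Increasing $x_i$ by one multiplies $M_x$ by $z_i\prod_jT_{ij}$, where $j$ runs over the indices with $x_j$ opposite to $x_i$.
Let $x^a$ be obtained from $x$ by adding $1$ to each coordinate whose pad is labeled $a$.

\begin{lemma}\label{local}
The following are identities of rational functions.
\begin{enumerate}
\item If the $x_i$ are distinct modulo $\ell$, then $\sum_{a\in\Sigma}\Psi(x^a,p)=(q+\sum_iu_i)\Psi(x,p)$.
\item If $x_p=x_{p+1}$, then $\Psi(x,p)=\Psi(x,p+1)$.
\item If $x_i=x_{i+1}$, $p\ne i$, and at most one $x_j$ is opposite to $x_i$, then $\Psi(x+\ee_{i+1},p)=\Psi(x,p)$.
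\item $\Psi((0,1,\dots,m-1),m)=\langle M_{(0,1,\dots,m-1)}\rangle=1$ for $m\le\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ratio $M_{x^a}/M_x$ is $1$, $1+u_i$ or $z_iz_jT_{ij}=1+u_i+u_j$, according to whether no coordinate, only $x_i$, or both $x_i$ and $x_j$ are labeled $a$. The sum of these ratios is the symmetric function $q+\sum u_i$.

(2) We have $w_p-w_{p+1}=\beta u_{p+1}w_{p+1}$, and $M_xw_{p+1}$ is symmetric in $u_p,u_{p+1}$. Apply (B2).

(3) By \eqref{key}, $M_{x+\ee_{i+1}}-M_x$ is either $u_{i+1}M_x$ or $u_{i+1}M_x/z_j$. Here $j\notin\{i,i+1\}$, since no pad is opposite to itself. As $p\neq i$, the function $M_xw_p$ is symmetric in $u_i,u_{i+1}$. Apply (B2).

(4) We have $\Psi((0,\dots,0),m)=1$. For $j=0,\dots,m-2$, pass from $(0,\dots,0,1,\dots,j)$ to $(0,\dots,0,1,\dots,j+1)$ by applying (3) at the pads $0,1,\dots,j$ in turn.
The opposite pad is never pad $0$ or the current pad, so it occurs at most once.
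\end{proof}

\subsection{Closing the ring}
Put $\widetilde x=(x_2,\dots,x_m,x_1+\ell)$ and
\[
\widetilde g=g(u_m,u_1,\dots,u_{m-1})\,z_m^\ell\prod_{i<m}T_{im},
\]
so that $M_{\widetilde x}=\widetilde{M_x}$.

\begin{lemma}\label{rotate}
Let $g$ be a Laurent monomial in the $u_i$, $z_i$ and $T_{ij}$. At any solution of \eqref{bethe},
\[
\langle\widetilde g\,w_{p-1}\rangle=e^{t'+t}\langle gw_p\rangle\quad(p\ge2),\qquad\langle\widetilde g\,w_m\rangle=e^t\langle gw_1\rangle.
\]
\end{lemma}
\begin{proof}
No $T_{ij}$ vanishes at a solution, so everything is defined.
In the first formula for the bracket, rename the variables $(u_1,\dots,u_m)$ as $(u_2,\dots,u_m,u_1)$.
Then $\widetilde g$ becomes $gz_1^\ell\prod_{i>1}T_{1i}$, and $\prod_{i<j}u_i/(u_i-u_j)$ is multiplied by $\prod_{i>1}(-u_i/u_1)$.
Also $w_{p-1}$ becomes $(1+\beta u_1)w_p$, while $w_m=1=(1+\beta u_1)w_1/\prod_i(1+\beta u_i)$.
By \eqref{bethe}, the factor $(1+\beta u_1)z_1^\ell\prod_{i>1}(-u_iT_{1i}/u_1)$ equals $e^{t'+t}$ under every permutation of the variables, and $\prod_i(1+\beta u_i)=e^{t'}$.
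\end{proof}

We regard $\Psi$ as a function of the arrangement by taking $0\le x_1<\dots<x_m<\ell$ to be the elements of $S_m$, with frog $m$ on $x_p$.

\begin{theorem}\label{eigen}
At any solution of \eqref{bethe}, with $t',t\in\mathbb C$, the function $\Psi$ is an eigenvector of $P(t',t)$ with eigenvalue $1+\frac1q\sum_ju_j$. It equals $1$ at the initial arrangement.
\end{theorem}
\begin{proof}
Let $y\in\Z^m$ be any positions of frogs $1,\dots,m$, possibly sharing pads.
Choose $x_1\le\dots\le x_m\le x_1+\ell$ which is a reordering of $y$ modulo $\ell$, and choose $p$ with $x_p\equiv y_m$. Define
\[
\Phi(y)=\Psi(x,p)\exp\Bigl(\frac{t'+t}\ell\sum_i(y_i-x_i)-\frac{t'}\ell(y_m-x_p)\Bigr).
\]
This does not depend on the choices.
Indeed, by Lemma~\ref{rotate} it is unchanged when $(x,p)$ is replaced by $(\widetilde x,p-1)$, with $p$ read modulo $m$.
Using this move and its inverse, we can bring all $x_i$ into $\{0,\dots,\ell-1\}$. Then $x$ is unique, and the choice of $p$ is immaterial by Lemma~\ref{local}(2).
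For frogs on distinct pads, $\Phi=e^{t'X_{m-1}+tX_m}\Psi$.

A poke of $a$ can be carried out in two stages. First, every frog on a pad labeled $a$ steps forward once. Then, as long as two frogs share a pad, the less nasty one steps forward.
This agrees with our definition, because in the second stage the nastiest occupant of a pad can only be replaced by a nastier one.
By Lemma~\ref{local}(1), the first stage, averaged over $a$, multiplies $\Phi$ by $1+\frac1q\sum u_j$.
It suffices to show that the second stage preserves $\Phi$.

Let $a\in[k]$, and cut the ring into two arcs, each ending at a pad labeled $a$.
After the first stage, an arc with a single pad holds at most one frog.
In a longer arc, the last pad is empty, the first holds at most two frogs, and each other pad holds at most one.
So each arc has at most one shared pad at any time. This pad holds exactly two frogs and is never the last pad of the arc.
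Its opposite is a different pad of the same arc, and hence holds at most one frog.
List the less nasty of the two frogs second in $x$. Then Lemma~\ref{local}(3) shows that its step preserves $\Phi$.

The normalization is Lemma~\ref{local}(4).
\end{proof}

\section{Computation of the eigenvalue}\label{sec:eigen}

We now find the solutions of \eqref{bethe} near the origin. Fix $\beta$ with $|\beta|\le1$, and consider the equations
\begin{equation}\label{small}
u_j^m=b\,(1+\beta u_j)z_j^\ell\prod_{i\ne j}T_{ij}\qquad(j\in[m])
\end{equation}
with a small parameter $b$.
Substitute $b=\kappa^m$ and $u_j=\kappa e^{2\pi\ii j/m}v_j$, and divide by $b$. At $\kappa=0$ the equations read $v_j^m=1$.
The implicit function theorem gives a unique solution $v(\kappa)$ near $(1,\dots,1)$, analytic in $\kappa$.
For small $\kappa\ne0$ the $u_j$ are distinct and non-zero.
By uniqueness, multiplying $\kappa$ by $e^{2\pi\ii/m}$ permutes the $u_j$. So every symmetric analytic function of them is analytic in $b$.

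Write $\Pi=\prod_j(-u_j)$. By \eqref{small}, the left side of each of the first $m$ equations in \eqref{bethe} is $-\Pi/b$. We have thus solved \eqref{bethe} with
\begin{equation}\label{tilts}
e^{t'+t}=-\Pi/b,\qquad t'=\sum_j\log(1+\beta u_j),
\end{equation}
where $t'$ and $t$ are analytic in $b$ and vanish at $b=0$.
By Theorem~\ref{eigen}, and since $\lambda_m$ is the only eigenvalue near $1$,
\begin{equation}\label{perron}
\lambda_m(t',t)=1+\frac1q\sum_ju_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{spectral}]
Recall that $\xi=u/(1+u)$, and set
\[
Z(u)=\frac{(1+u)^\ell}{1-\xi^2}=\sum_jZ_ju^j,\qquad G(u)=Z(u)\prod_{i=1}^m(1-\xi\xi_i),\qquad V(u)=\frac{b(1+\beta u)G(u)}{u^m}.
\]
All Laurent expansions are taken on $|u|=1/4$, where $|V|<1$ for small $b$.
By \eqref{small} and Rouch\'e's theorem, the $u_j$ are all the zeros of $u^m(1-V)$ in $|u|\le1/4$.
So $1-V=e^{-g}\prod_j(1-u_j/u)$ for some $g$ analytic on this disc, and we may choose $g$ so that
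\[
\mathcal L:=\sum_{r\ge1}\frac{V^r}r=g(u)+\sum_{r\ge1}\frac{u_1^r+\dots+u_m^r}{ru^r}.
\]
Hence, for every $\phi$ analytic on the disc with $\phi(0)=0$,
\begin{equation}\label{roots}
\sum_j\phi(u_j)=[u^{-1}]\,\phi'\mathcal L.
\end{equation}
Evaluating $u^m(1-V)$ at $0$ gives $-b=e^{-g(0)}\Pi$. So \eqref{tilts} and \eqref{roots} yield
\[
t'+t=[u^0]\mathcal L,\qquad t'=[u^0]\frac{\beta u}{1+\beta u}\mathcal L,\qquad\sum_ju_j=[u^{-1}]\mathcal L.
\]

Write $(b_{m-1},b_m)=(\beta b,b)$ and $(t_{m-1},t_m)=(t',t)$. Indices of $b$ and $t$ below range over $\{m-1,m\}$.
We have $\mathcal L=b(1+\beta u)u^{-m}\Gamma$, where $\Gamma=G\sum_{r\ge1}V^{r-1}/r$. The last display becomes
\begin{equation}\label{param}
t_i=b_i\,[u^i]\Gamma,\qquad u_1+\dots+u_m=\sum_ib_i\,[u^{i-1}]\Gamma.
\end{equation}

We expand $\Gamma=G+GV/2+O(b^2)$. Taking $\phi=\xi^r/r$ in \eqref{roots} and using \eqref{gf},
\[
\frac{\xi_1^r+\dots+\xi_m^r}r=\sum_jb_j\,[u^{j-r}]\frac{Z(u)}{(1+u)^{r+1}}+O(b^2)=\sum_jb_jf(\ell-r-1,j-r)+O(b^2).
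\]
The left side is the coefficient of $\xi^r$ in $-\log\prod_i(1-\xi\xi_i)$. Therefore
\[
\Gamma=Z+\sum_jb_j\Bigl(\frac{Z^2}{2u^j}-\sum_{r\ge1}f(\ell-r-1,j-r)\,\xi^rZ\Bigr)+O(b^2).
\]
Now $Z^2=\sum_{r\ge0}(r+1)u^{2r}(1+u)^{2\ell-2r}$ and $[u^i]\xi^rZ=f(\ell-r,i-r)$. So for every integer $i$,
\begin{equation}\label{gamma}
[u^i]\Gamma=Z_i+\frac12\sum_jA_{i,j}b_j+O(b^2).
\end{equation}
In particular $b_i=t_i/Z_i+O(b^2)$. Combining \eqref{perron}, \eqref{param} and \eqref{gamma},
\[
q(\lambda_m-1)=\sum_iJ_it_i+\frac12\sum_{i,j}\frac{A_{i-1,j}-J_iA_{i,j}}{Z_iZ_j}\,t_it_j+O(b^3).
\]
This holds along a curve through the origin with tangent $(\beta Z_{m-1},Z_m)$.
As $\beta$ varies we obtain infinitely many tangent directions, so the displayed polynomial is the second-order Taylor polynomial of $q(\lambda_m-1)$.
Taking the logarithm of $\lambda_m$ gives the stated gradient and Hessian.

Finally, let $t',t$ be real. By Theorem~\ref{eigen}, every solution of \eqref{bethe} has $|1+\frac1q\sum u_j|\le\lambda_m(t',t)$.
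By analyticity, the points $(e^{t'},e^t,\lambda_m(t',t))$, for $(t',t)$ real or near the origin, lie on a single irreducible component $\mathcal S$ of the algebraic surface $\det(\lambda-P)=0$.
By Chevalley's theorem, the points $(e^{t'},e^t,1+\frac1q\sum u_j)$ arising from solutions of \eqref{bethe} with $t',t\in\mathbb C$ form a constructible set.
By \eqref{perron}, its intersection with $\mathcal S$ contains curve germs through $(1,1,1)$ with infinitely many tangents, so this intersection has dimension two.
It thus contains all of $\mathcal S$ outside an algebraic curve. Hence $\lambda_m(t',t)$ is attained for almost every $(t',t)\in\R^2$.
\end{proof}

\section{Computation of the constant term}\label{sec:constant}

From now on $\beta=0$, so that $t'=0$ and $\Psi=\langle M_x\rangle$ depends only on $S_m$.
The constant term is governed by the stationary average of $\Psi$, which we compute exactly.

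\subsection{Summing over the hats}
We work with rational functions and induct on $k\ge0$.
Let $U^k_m$ be the sum of $\langle M_x\rangle$ over all hatted arrangements of $m$ frogs in $k$ columns, where $x$ lists the occupied pads increasingly and $M_x$ is formed with $\ell=2k$.
Let $B^k_m$ be the same sum over the arrangements with no hat on pad $0$.
Both are $1$ for $m=0$, and both vanish unless $0\le m\le2k$.
We treat $U^k$ and $B^k$ as sequences indexed by the number $m$ of variables.

Write $\zeta=z_1\cdots z_m$, and define three operators on symmetric functions, the last two of which add a variable:
\[
\sfs g=\zeta g,\qquad\sft g=\langle g(u_2,\dots,u_m)\rangle,\qquad
\sfb g=\Bigl\langle g(u_1,\dots,u_{m-1})\,z_m^{2k+1}\prod_{i<m}z_iT_{im}\Bigr\rangle.
\]
Add a new column in front of $k$ old ones. Each old pad number increases by $1$ and the ring grows by $2$, so the factors $T_{ij}$ between old frogs do not change.
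A frog on the new top pad $0$ contributes no factor to $M_x$. A frog on the new bottom pad $2k+1$ contributes $z_m^{2k+1}$ and one factor $T$ with each old frog.
A hat on the new bottom pad forbids a hat on the old pad $0$, and there is no other constraint. So, by (B1),
\begin{equation}\label{rec}
B^{k+1}=\sfs U^k+\sfb B^k+\sft\sfb B^k,\qquad U^{k+1}=B^{k+1}+\sft\sfs U^k+\sft\sfb U^k.
\end{equation}

\begin{lemma}\label{UB}
If $m\le2k$, then $U^k_m=B^k_m+\sft B^k_{m-1}$.
\end{lemma}
\begin{proof}
By (B1), \eqref{key} and (B2),
\[
(\sft\sfb\sft-\sft\sft\sfb)g=\Bigl\langle\frac{u_2}{z_m}\,g(u_3,\dots,u_{m-1})\,z_m^{2k+1}\prod_{2<i<m}z_iT_{im}\Bigr\rangle=0.
\]
So \eqref{rec} gives $U^{k+1}-(1+\sft)B^{k+1}=\sft\sfb\bigl(U^k-(1+\sft)B^k\bigr)$.
For $k=0$ the sequence $U^k-(1+\sft)B^k$ is supported on $m=1$. Hence in general it is supported on $m=2k+1$.
\end{proof}

Put $\Omega^k_0=0$ and $\Omega^k_m=z_m^{2k}\prod_{i<m}z_iT_{im}$ for $m\ge1$. With $\Pi=\prod_{i\le m}(-u_i)$ as before, define
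\[
Q^k_m=\bigl(\zeta-\langle\Omega^k_m\rangle\bigr)/\Pi.
\]

\begin{lemma}\label{closed}
If $0\le m\le2k$, then $B^k_m=Q^k_m$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{edge}
Q^k_{2k}=1,\qquad Q^k_{2k+1}=-1.
\end{equation}
Since $\Omega^k_m$ is symmetric in its first $m-1$ variables,
\[
\langle\Omega^k_m\rangle=\sum_jz_j^{2k-m+1}\prod_{i\ne j}\frac{u_i(1+u_i+u_j)}{u_i-u_j}.
\]
Thus $Q^k_m$ is the sum of the residues at $0,u_1,\dots,u_m$ of
\[
\frac{(1+u)^{2k-m+1}}{u(1+2u)}\prod_{i=1}^m\frac{1+u+u_i}{u-u_i}.
\]
For $m=2k$ and $m=2k+1$, the only other finite pole is $-\frac12$, with residue $-\frac12$ and $1$ respectively.
The behavior at infinity shows that the finite residues sum to $\frac12$ and $0$ respectively. This proves \eqref{edge}.

The lemma is trivial for $k=0$. We pass from $k$ to $k+1$.
The case $m=0$ is trivial, and for $m=1$ both sides are $z_1+\dots+z_1^{2k+1}$.
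For $m=2k+2$, all hats must be on the bottom, so both sides are $1$ by Lemma~\ref{local}(4) and \eqref{edge}.

Let $2\le m\le2k+1$. We have $U^k_m=Q^k_m+\sft Q^k_{m-1}$: for $m\le2k$ this follows from Lemma~\ref{UB} and induction, and for $m=2k+1$ both sides vanish by \eqref{edge}.
So \eqref{rec} writes $B^{k+1}_m$ as a sum of four terms. With $K=z_m^{2k+1}\prod_{1<i<m}z_i^2T_{im}$, they are given by
\begin{align*}
\Pi\cdot\sfs Q^k_m&=\zeta^2-\langle Kz_1^2T_{1m}\rangle,&
\Pi\cdot\sfs\sft Q^k_{m-1}&=-\zeta\langle u_1z_2\cdots z_m\rangle+\langle Ku_1z_1\rangle,\\
\Pi\cdot\sfb Q^k_{m-1}&=-\langle Ku_mz_1^2T_{1m}\rangle,&
\Pi\cdot\sft\sfb Q^k_{m-2}&=\langle Ku_1u_m\rangle.
\end{align*}
These follow from (B1). In the second row, the contribution of $\Omega^k$ vanishes by (B2), because it is the bracket of $u_m$ times a function symmetric in $u_{m-1},u_m$.

The terms without $K$ sum to $\zeta\langle z_2\cdots z_m\rangle=\zeta$.
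Since $z_1z_mT_{1m}=z_1+u_m$, the coefficients of $K$ sum to
\[
-z_1^2z_mT_{1m}+u_1(z_1+u_m)=-z_1z_mT_{1m}.
\]
Finally, $\langle Kz_1z_mT_{1m}\rangle=\langle z_2\cdots z_{m-1}\Omega^{k+1}_m\rangle=\langle\Omega^{k+1}_m\rangle$ by (B2). Hence $B^{k+1}_m=Q^{k+1}_m$.
\end{proof}

\begin{theorem}\label{sum}
For $m\in[\ell]$, at any solution of \eqref{bethe} with $\beta=t'=0$, we have $U^k_m=(1-e^t)/\Pi$.
\end{theorem}
\begin{proof}
Lemmas~\ref{UB} and~\ref{closed} give
\[
\Pi\,U^k_m=\zeta-\langle u_1z_2\cdots z_m\rangle-\langle\Omega^k_m\rangle+\langle u_1\Omega^k_{m-1}(u_2,\dots,u_m)\rangle.
\]
The first two terms sum to $\langle z_2\cdots z_m\rangle=1$.
Next, $\Omega^k_m=\widetilde g$ for $g=z_2\cdots z_m$, so $\langle\Omega^k_m\rangle=e^t$ by Lemma~\ref{rotate}.
The last term is $0$ if $m=1$. Otherwise it is $\langle\widetilde g\rangle=e^t\langle g\rangle$ for $g=u_2z_3\cdots z_m/T_{12}$, and this vanishes by (B2).
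\end{proof}

\subsection{The expected heights}

\begin{lemma}\label{density}
The number of hatted arrangements of $m$ frogs in which pad $y$ is empty is
\[
\sum_{i=0}^{y\bmod k}\binom{\ell-1-2i}{m-2i}.
\]
\end{lemma}
\begin{proof}
By symmetry we may assume that $y=c<k$. As the top of column $c$ is empty, the first $c$ columns can be filled independently of the rest.
By Theorem~\ref{hats}, their generating polynomial by number of frogs is $\sum_{i=0}^cu^{2i}(1+u)^{2c-2i}$.

Let $d=k-c-1$. By (B3), the values of $U^d_j$ and $B^d_j$ at the origin count the corresponding arrangements.
For $j\le2d$ the first value is $f(2d,j)$, so the second is $f(2d-1,j)$ by Lemma~\ref{UB} and \eqref{gf}.
The bottom of column $c$ is either empty or hatted. So the last $d+1$ columns can hold $j\le2d$ frogs in
\[
f(2d,j)+f(2d-1,j-1)=\binom{2d+1}j
\]
ways, and they can hold $2d+1$ frogs in one way.
Multiplying by $(1+u)^{2d+1}$ and extracting $[u^m]$ gives the claim.
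\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
For $m=0$ we have $H_0=N=\mu_0$. For $m\ge1$, take the solutions from Section~\ref{sec:eigen} with $\beta=0$.
By \eqref{param} and \eqref{gamma}, $t=Z_mb+\frac12A_{m,m}b^2+O(b^3)$. So $\Psi$ is analytic in $t$, and $\Psi=1+t\Psi_1+O(t^2)$ by (B3).

Theorem~\ref{eigen} gives $\E[e^{tX_m}\Psi(S_m)]=\lambda_m(0,t)^n$. Differentiating at $t=0$,
\[
\E X_m=\frac{J_m}qn-\E\Psi_1(S_m).
\]
By Theorem~\ref{hats}, Theorem~\ref{sum} and \eqref{tilts}, the stationary average of $\Psi$ is
\[
\frac{U^k_m}{Z_m}=\frac{1-e^{-t}}{Z_mb}=1+\frac t2\Bigl(\frac{A_{m,m}}{Z_m^2}-1\Bigr)+O(t^2).
\]
The law of $S_m$ converges exponentially fast, so
\[
\E X_m=\frac{J_m}qn+\frac12\Bigl(1-\frac{A_{m,m}}{Z_m^2}\Bigr)+O(e^{-\varepsilon n}).
\]
In the count in \eqref{H}, each full period contributes exactly $\ell-m$, and fewer than $\ell$ terms remain.
By Lemma~\ref{density}, the expectation of this count is the middle term of $\mu_m$ up to $O(e^{-\varepsilon n})$, uniformly in $N$.
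\end{proof}

\section{Random permutations}\label{sec:perm}

\begin{proof}[Proof of Corollary~\ref{perm}]
Take $\Sigma=[k]$ and $N=r\ell$, so that $H_{\ell-g}=X_{\ell-g}+gr$.
A word with distinct letters is a subsequence of $W$ exactly when it is unimodal. So for fixed $n$, $L$ converges in law to $L_r$ as $k\to\infty$.
We need the errors in Theorem~\ref{main}(1) to be uniform in $k$.

Fix $g$, and call the $g$ pads outside $S_{\ell-g}$ \emph{holes}.
For $a\in[k]$, cut the ring into an inner arc $a-1,\dots,\ell-a-1$ and the complementary outer arc. Each arc starts at a pad labeled $a$.
Poking $a$ moves the first hole of each arc, if there is one, to the start of the other arc.
Now poke $2g$ increasing letters. Each poke lowers the number of holes in the inner arc of the next letter, unless it is already zero. So it is zero after $g$ pokes.
Each later poke of a letter $a$ deletes the first hole of the outer arc and appends a new last hole at $a-1$.
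Thus the final set of holes depends only on the letters poked.

For large $k$, such an increasing run has probability bounded below in terms of $g$. So the coupling time of the chain $S_{\ell-g}$ has an exponential tail, uniformly in $k$.
The increments of $X_{\ell-g}$ lie in $\{0,1\}$ and are determined by $S_{\ell-g}$ and the poked letter.
It follows that their means and covariances converge, and their covariances decay, at an exponential rate uniform in $k$.
Hence the estimates $\E H_m=\mu_m+O(e^{-\varepsilon n})$ and $\Var H_m=C_{m,m}n+O(1)$ for $m=\ell-g$ are uniform in $k$.
The Doob martingale of $X_{\ell-g}$ also has uniformly bounded differences, so Azuma's inequality gives uniform exponential bounds on deviations of order $n$.

As $a\to\infty$ we have $f(a,a-g)\sim a^{g+1}/(2(g+1)!)$. So $J_{\ell-g}/k\to2/(g+2)$.
By the hypothesis on $\alpha$, for large $k$ we get $H_{\ell-h}<H_{\ell-h\pm1}$ outside an event of uniformly exponentially small probability. Then $L=H_{\ell-h}$ by convexity.
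Approximating the two sums in $A_{i,j}$ by integrals gives
\[
\frac{A_{\ell-g,\ell-h}}{Z_{\ell-g}Z_{\ell-h}}\longrightarrow\frac{2^{g+h+2}}{\binom{g+h+2}{h+1}}-\frac{2(h+1)}{g+h+2}.
\]
This limit is $\omega-1$ for $g=h$, and it is $\omega-1+\frac{\omega+1}{2h+3}$ for $g=h+1$.
Substituting into $\mu_{\ell-h}$ and $C_{\ell-h,\ell-h}$ completes the proof.
\end{proof}

\end{document}
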